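\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\HH{\mathcal{H}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{\bf The Sharp Recovery Threshold for Compressed Sensing with Nonlinear Observations and General Non-Convex Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many signal models are non-convex sets that can be accessed only through a projection. Blumensath showed that Iterative Hard Thresholding recovers signals in such a set from non-linear observations when $\beta+4C<1.5\alpha$. Here $\alpha$ and $\beta$ are the restricted isometry bounds of the linearised system and $C$ bounds the linearisation error.

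We give an averaged projection algorithm that converges linearly, under the same hypotheses, whenever $\beta+2C<2\alpha$. If the isometry bounds hold on combinations of $p$ model points, the condition becomes $\beta+2(p-1)C<p\alpha$. This threshold is sharp for every $p$. Beyond it, every algorithm needs a number of projections and Jacobian evaluations that is exponential in the dimension, even for a finite union of lines and a smooth observation map. Below it, we determine the best possible noise amplification constant. We also find the exact threshold of the unmodified algorithm, which is $\beta+2\sqrt{\alpha C}<2\alpha$.

The second part of the paper treats general objectives under restricted strong convexity, where the threshold is $\beta<p\alpha$.
\end{abstract}

\section{Introduction}

In Compressed Sensing, a structured signal $x$ is estimated from a small number of observations $y=\Phi x+e$. The structure is expressed by a set $\A$ that contains $x$ or a good approximation to it, for example the sparse vectors, the low rank matrices or another union of subspaces. Guarantees usually rest on the \emph{Restricted Isometry Property} (RIP)
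\[
\alpha\|x_1-x_2\|^2\le\|\Phi(x_1-x_2)\|^2\le\beta\|x_1-x_2\|^2,\qquad x_1,x_2\in\A .
\]
The Iterative Hard Thresholding (IHT) algorithm \cite{BD09} is well suited to general models, because it needs nothing from $\A$ except a nearest point map. For linear $\Phi$ it succeeds when $\beta<1.5\alpha$ \cite{B11}. Golbabaee and Davies \cite{GD} relaxed this to $\beta<2\alpha$ for arbitrary sets, with a noise amplification factor that grows like $(2\alpha-\beta)^{-1}$ near the threshold.

Blumensath \cite{B13} extended IHT to non-linear observations $y=\Phi(x)+e$. His main theorem assumes that the linearisations of $\Phi$ satisfy the RIP with $\beta<1.5\alpha$, and it bounds the error in terms of the linearisation residuals met by the algorithm. If the squared linearisation error is at most $C$ times the squared distance, his corollary gives stable recovery when $\beta+4C<1.5\alpha$. A second theorem in \cite{B13} treats general objectives whose condition number on $\A+\A+\A$ is below $4/3$. For structured sparsity, Bahmani, Boufounos and Raj \cite{BBR} allow a condition number below $3$.

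Later non-linear results mostly use other hypotheses, such as coherence bounds \cite{GLS} or an approximate invertibility condition on a gradient map \cite{CDXY,CM}. Larger condition numbers can be handled for sparse vectors and low rank matrices by exploiting the geometry of those particular sets \cite{CZ,JTK,LB,AS}. For general models, Traonmilin, Aujol and Guennec \cite{TAG} ask which recovery algorithm is optimal, and study this question within a class of projected gradient methods.

In this paper we determine how far the hypotheses of \cite{B13} can be relaxed by \emph{any} algorithm that sees $\A$ through projections. The conditions compare as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Result & Condition & Sharpness\\
\hline
IHT, \cite{B13} & $\beta+4C<1.5\alpha$ & \\
IHT, linear $\Phi$, \cite{GD} & $\beta<2\alpha$ & \\
IHT, Proposition \ref{prop:iht} & $\beta+2\sqrt{\alpha C}<2\alpha$ & sharp for IHT\\
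Corollary \ref{cor:main}, same RIP & $\beta+2C<2\alpha$ & sharp for all algorithms\\
Corollary \ref{cor:main}, RIP of order $p$ & $\beta+2(p-1)C<p\alpha$ & sharp for all algorithms\\
\hline
\end{tabular}
\end{center}
We also find the optimal noise amplification factor, which in the fourth row is $1/(\sqrt{2\alpha-\beta}-\sqrt{2C})$. To our knowledge, this factor, the lower bounds and the condition $\beta<p\alpha$ for general sets and $p\ge4$ are new even for linear observations.

Several ingredients are classical. Relaxed projected gradient steps appear, for example, in \cite{Gupta}. We analyse them as Frank--Wolfe steps \cite{FW} on probability measures, with the help of Maurey's sampling argument \cite{Pisier}, which was used for sparse optimisation in \cite{SSZ}. Solving each linearised problem by an inner iteration is the principle of inexact Newton methods \cite{Rieder}, and our outer step is related to the intersection of balls in \cite{BLS}. The lower bound hides a random direction from the algorithm, a standard device in oracle complexity \cite{NY}.

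\section{Non-Linear Compressed Sensing}

Let $\HH$ and $\B$ be real Hilbert spaces; complex spaces are covered by taking real parts of inner products. We observe
\[
y=\Phi(x)+e,
\]
where $\Phi:\HH\to\B$ is non-linear. At each $w\in\A$ we are given a bounded linear operator $\Phi_w$ that serves as a linearisation of $\Phi$. It may be the Jacobian, but need not be.

\subsection{The Constraints and the Hypotheses}

As in \cite{B13}, $\A\subset\HH$ is any non-empty set in which nearest points exist, and $P_\A(u)$ is one of the points of $\A$ nearest to $u$. For an integer $p\ge2$ put
\[
\D_p=\Big\{\sum_{i=1}^pc_ix_i\ :\ x_i\in\A,\ c_i\in\R,\ \sum_{i=1}^pc_i=0\Big\}.
\]
The set $\D_2$ consists of the multiples of differences of model points, and $\D_2\subset\D_p$. If $\A$ is a union of subspaces, $\D_p$ is the $p$-fold sum $\A+\dots+\A$. The RIP of order $p$, with constants $0<\alpha\le\beta$, is
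\begin{equation}\label{eq:rip}
\alpha\|u\|^2\le\|\Phi_wu\|^2\le\beta\|u\|^2,\qquad w\in\A,\ u\in\D_p .
\end{equation}
The linearisation condition is
\begin{equation}\label{eq:lin}
\|\Phi(x_1)-\Phi(x_2)-\Phi_{x_1}(x_1-x_2)\|^2\le C\|x_1-x_2\|^2,\qquad x_1,x_2\in\A .
\end{equation}
For $p=2$ these are the hypotheses of \cite[Corollary 2]{B13}. Throughout we write
\begin{equation}\label{eq:g}
\theta=\frac{\beta-\alpha}{p-1},\qquad \sigma=\alpha-\theta=\frac{p\alpha-\beta}{p-1},\qquad g=\sqrt\sigma-\sqrt{2C}\quad(\text{if }\sigma\ge0).
\end{equation}
The margin $g$ is defined and positive exactly when
\begin{equation}\label{eq:thr}
\beta+2(p-1)C<p\alpha .
\end{equation}

\subsection{The Averaged Projection Algorithm for Non-Linear Compressed Sensing}

Assume \eqref{eq:thr}, choose an accuracy parameter $0<\eta\le1/8$, and set
\[
\tau=\frac{\eta g^2}{\beta},\qquad \frac1\mu=\theta+\tau\beta,\qquad K=\Big\lceil\frac6{\eta\tau^2}\Big\rceil,\qquad s=\frac{\sqrt{2C}+\eta g}{\sqrt\sigma-\eta g}.
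\]
Both $\tau$ and $s$ lie in $(0,1)$. Starting from any $x^0\in\HH$, the algorithm repeats three steps.
\begin{enumerate}
\item \emph{Linearise.} Put $w^n=P_\A(x^n)$, $J=\Phi_{w^n}$ and $b=y-\Phi(w^n)+Jw^n$.
\item \emph{Average.} Starting from $m^0=w^n$, iterate
\begin{equation}\label{eq:inner}
m^{k+1}=(1-\tau)m^k+\tau P_\A\big(m^k+\mu J^*(b-Jm^k)\big),
\end{equation}
and let $z^n=K^{-1}\sum_{k=0}^{K-1}m^k$.
\item \emph{Correct.} Put
\begin{equation}\label{eq:outer}
x^{n+1}=x^n+\eta(1-s)\Big[(z^n-x^n)-\frac s2(w^n-x^n)\Big].
\end{equation}
\end{enumerate}
Step 2 is a damped form of IHT whose iterates lie in the convex hull of $\A$. Step 3 moves towards the solution $z^n$ of the linearised problem and also slightly \emph{away} from $w^n$. The reason is that $z^n$ locates the signal up to a multiple of the signal's distance from $w^n$, so the remaining uncertainty is greatest on the side opposite to $w^n$.

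Like \cite[Theorem 1]{B13}, our first result does not assume \eqref{eq:lin}. In it, $C$ is only a parameter of the algorithm.

\begin{thm}\label{thm:main}
Assume \eqref{eq:rip}, and let $C\ge0$ satisfy \eqref{eq:thr}. For any $x_\A\in\A$ define
\[
e^n_\A=y-\Phi(w^n)-\Phi_{w^n}(x_\A-w^n),\qquad
\epsilon_n=\max\big\{0,\ \|e_\A^n\|-\sqrt C\,\|x_\A-w^n\|\big\}.
\]
Let $\nu=\eta(1-\eta/2)(1-s)^2$. Then $\nu\ge\tau/2$ and, for all $n$,
\begin{equation}\label{eq:main}
\|x^n-x_\A\|^2\le(1-\nu)^n\|x^0-x_\A\|^2+\Big(\frac{1+5\eta}{g}\Big)^2\sum_{i=0}^{n-1}\nu(1-\nu)^{n-1-i}\epsilon_i^2 .
\end{equation}
\end{thm}

For a direct comparison take $p=2$ and $C=0$, and suppose that the residuals have norm at most $\epsilon$. The limiting bound on the distance to $x_\A$ in \cite[Theorem 1]{B13} is at best $2\epsilon/\sqrt{3\alpha-2\beta}$, whereas \eqref{eq:main} gives $(1+5\eta)\epsilon/\sqrt{2\alpha-\beta}$. Under \eqref{eq:lin} the residuals can be eliminated.

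\begin{cor}\label{cor:main}
Assume \eqref{eq:rip}, \eqref{eq:lin} and $\beta+2(p-1)C<p\alpha$. For any $x_\A\in\A$, with $e_\A=y-\Phi(x_\A)$,
\[
\|x-x^n\|\le \exp(-n\tau/4)\,\|x^0-x_\A\|+\frac{1+5\eta}{g}\,\|e_\A\|+\|x-x_\A\| .
\]
\end{cor}

Reducing the first term by a factor $\Lambda\ge2$ takes $O(\eta^{-4}(\beta/g^2)^3\log\Lambda)$ projections and operator applications. This count does not depend on the dimension, on $\A$, or on the operator norms of the $\Phi_w$. If an estimate in $\A$ is wanted, one can use $w^n$, since $\|w^n-x_\A\|\le2\|x^n-x_\A\|$.

To state the converse we allow a very large class of methods. A \emph{query algorithm} knows $y$ and all constants. It adaptively chooses points $u\in\HH$, and for each one receives $P_\A(u)$, $\Phi(u)$ and the entire Jacobian of $\Phi$ at $u$. It may be randomised, may compute without limit between queries, and may return any $\hat x\in\HH$.

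\begin{thm}\label{thm:lower}
Let $p\ge2$, $0<\alpha<\beta$ and $C\ge0$. Suppose that either
\begin{itemize}
\item[(a)] $\beta+2(p-1)C>p\alpha$ and $\epsilon=0$, or
\item[(b)] $\beta+2(p-1)C\le p\alpha$ and $\epsilon>g$.
\end{itemize}
There is an integer $\ell=\ell(p,\alpha,\beta,C,\epsilon)$ such that, for every $N\ge1$, there is a random instance in $\HH=\B=\R^{1+(8\ell^3+1)N}$ with the following properties. The set $\A$ is a finite union of lines through the origin. The map $\Phi$ is infinitely differentiable, is linear if $C=0$, and satisfies \eqref{eq:rip} and \eqref{eq:lin} with $\Phi_w$ equal to its Jacobian. The signal $x\in\A$ satisfies $\|x\|\le2\ell^2$ and $\|y-\Phi(x)\|\le\epsilon$. Every query algorithm that makes at most $Q$ queries satisfies
\[
\Pr\big(\|\hat x-x\|<1\big)\le2(Q+1)\exp\Big(-\frac{N}{32\ell^2}\Big).
\]
\end{thm}

Thus, beyond the threshold, even noiseless recovery to a fixed relative accuracy takes exponentially many queries. Below the threshold, no subexponential method has a noise amplification factor smaller than $1/g$, and Corollary \ref{cor:main} comes arbitrarily close to this value. On the threshold, no finite factor is possible.

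The last result of this part shows that the change of algorithm is needed when $C>0$. For $C=0$, its sufficient condition is that of \cite{GD}.

\begin{prop}\label{prop:iht}
Let $p=2$ and consider the IHT iteration $x^{n+1}=P_\A(x^n+\mu\Phi_{x^n}^*(y-\Phi(x^n)))$ with $x^0\in\A$. If \eqref{eq:rip} and \eqref{eq:lin} hold and $\beta\le1/\mu<2\alpha-2\sqrt{\alpha C}$, then for any $x_\A\in\A$
\[
\|x^n-x_\A\|\le c^n\|x^0-x_\A\|+\frac{2\|e_\A\|}{\sqrt\alpha\,(1-c)},\qquad
c=\frac{\sqrt C+\sqrt{C+1/\mu-\alpha}}{\sqrt\alpha}<1 .
\]
If $\beta>\max\{\alpha,\,2\alpha-2\sqrt{\alpha C}\}$, there is a noiseless instance satisfying \eqref{eq:rip} and \eqref{eq:lin}, and a starting point, for which $\|x^n-x\|=1$ for all $n$ and all choices of step sizes.
\end{prop}

\subsection{Example}

Let $\Phi(x)=Gx+h(x)$. Here $G$ is linear and satisfies the RIP of order $p$ with constants $1\pm\delta_p$, and $h$ is a known distortion with Lipschitz constant $M$ on $\A$. The distortion may couple coordinates and need not be differentiable. With $\Phi_w=G$, condition \eqref{eq:lin} holds with $C=M^2$. The corollary in \cite{B13} then requires $5\delta_2+8M^2<1$. Corollary \ref{cor:main} requires only
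\[
3\delta_2+2M^2<1,\qquad\text{or more generally}\qquad \frac{p+1}{p-1}\,\delta_p+2M^2<1\ \text{ for some }p .
\]
At $\delta_2=0.1$, the limit on $M$ rises from $0.25$ to about $0.59$.

\subsection{Proof of Theorem \ref{thm:main}}

The inner iterates leave $\A$, so the RIP does not apply to them directly. The first lemma shows that it survives up to two error terms. It is important that their \emph{sum} is $\theta$ times a variance.

\begin{lem}\label{lem:sample}
Let $q$ be a quadratic form with $\alpha\|u\|^2\le q(u)\le\beta\|u\|^2$ on $\D_p$. Let $X$ be a random point taking finitely many values in $\A$, with mean $m$ and variance $V=\E\|X-m\|^2$. There are $S_+,S_-\ge0$ with $S_++S_-=\theta V$ such that
\[
\alpha\|a-m\|^2-S_-\le q(a-m)\le\beta\|a-m\|^2+S_+\qquad\text{for all }a\in\A .
\]
\end{lem}

\begin{proof}
The quadratic forms $q_+=\beta\|\cdot\|^2-q$ and $q_-=q-\alpha\|\cdot\|^2$ are non-negative on $\D_p$. Put $S_\pm=\E q_\pm(X-m)/(p-1)$, so that $S_++S_-=\theta V$. Let $X_1,X_2,\dots$ be independent copies of $X$. Since $2\,\E q_\pm(X-m)=\E q_\pm(X_1-X_2)$, we have $S_\pm\ge0$. The vector $a-(X_1+\dots+X_{p-1})/(p-1)$ lies in $\D_p$, and independence gives
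\[
0\le\E\, q_\pm\Big(a-\frac{X_1+\dots+X_{p-1}}{p-1}\Big)=q_\pm(a-m)+S_\pm .\qedhere
\]
\end{proof}

We apply this to sequences of the form $m^{k+1}=(1-\tau)m^k+\tau a^k$ with $m^0,a^k\in\A$. Let $\pi_0$ be the point mass at $m^0$, and let $\pi_{k+1}$ be the mixture of $\pi_k$ and the point mass at $a^k$, with weights $1-\tau$ and $\tau$. Then $\pi_k$ is finitely supported in $\A$ and has mean $m^k$. Its variance satisfies
\begin{equation}\label{eq:var}
V_0=0,\qquad V_{k+1}=(1-\tau)V_k+\tau(1-\tau)\|a^k-m^k\|^2 .
\end{equation}
These measures appear only in the analysis.

\begin{lem}\label{lem:inner}
The output $z^n$ of Step 2 satisfies, for every $x_\A\in\A$,
\[
(\sigma-\tau\beta)\|z^n-x_\A\|^2\le\|b-Jx_\A\|^2+\frac{\|b-Jm^0\|^2}{\tau K}.
\]
\end{lem}

\begin{proof}
We use the potential
\[
F_k=\|b-Jm^k\|^2+\theta V_k\ge0 .
\]
Fix $k$, let $a^k$ be the projection computed in \eqref{eq:inner}, and write $r=b-Jm^k$, $d=a^k-m^k$ and $u=x_\A-m^k$. Lemma \ref{lem:sample}, applied to $q=\|J\cdot\|^2$ and $\pi_k$, gives
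\[
\|Jd\|^2\le\beta\|d\|^2+S_+,\qquad \|Ju\|^2\ge\alpha\|u\|^2-S_- .
\]
By \eqref{eq:var} and the first of these bounds,
\begin{align}
F_{k+1}-F_k&=-2\tau\ip r{Jd}+\tau^2\|Jd\|^2-\tau(S_++S_-)+\tau(1-\tau)\theta\|d\|^2\notag\\
&\le\tau\Big(\frac1\mu\|d\|^2-2\ip r{Jd}\Big)-\tau S_- .\label{eq:pot}
\end{align}
Here we used $1/\mu=\theta+\tau\beta$ and $(\tau^2-\tau)S_+\le0$.

The point $a^k$ is at least as close to $m^k+\mu J^*r$ as $x_\A$ is. Expanding the two squared distances gives
\begin{align*}
\frac1\mu\|d\|^2-2\ip r{Jd}&\le\frac1\mu\|u\|^2-2\ip r{Ju}\\
&=\frac1\mu\|u\|^2+\|r-Ju\|^2-\|r\|^2-\|Ju\|^2\\
&\le\|b-Jx_\A\|^2-\Big(\alpha-\frac1\mu\Big)\|u\|^2+S_- .
\end{align*}
When this is inserted in \eqref{eq:pot}, the terms $S_-$ cancel. As $\alpha-1/\mu=\sigma-\tau\beta$, we obtain
\[
(\sigma-\tau\beta)\|x_\A-m^k\|^2\le\|b-Jx_\A\|^2+\frac{F_k-F_{k+1}}\tau .
\]
Average over $0\le k<K$. The claim follows from $F_0=\|b-Jm^0\|^2$, $F_K\ge0$, $\sigma-\tau\beta>0$ and convexity of the squared norm.
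\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $n$ and write $D=\|x_\A-w^n\|$. We have $b-Jx_\A=e_\A^n$ and $b-Jm^0=e_\A^n+J(x_\A-w^n)$. Since $2C<\sigma\le\beta$,
\[
\|b-Jx_\A\|\le\sqrt C\,D+\epsilon_n,\qquad
\|b-Jm^0\|\le(\sqrt\beta+\sqrt C)D+\epsilon_n\le\sqrt{3\beta}\,D+\epsilon_n .
\]
The choice of parameters and $g\le\sqrt\sigma\le\sqrt\beta$ give
\[
\frac1{\sqrt{\tau K}}\le\frac{\eta g}{\sqrt{6\beta}}\le\eta,\qquad
\sigma-\tau\beta=\sigma-\eta g^2\ge(\sqrt\sigma-\eta g)^2,\qquad
1-s=\frac{(1-2\eta)g}{\sqrt\sigma-\eta g}.
\]
Taking square roots in Lemma \ref{lem:inner} therefore yields
\[
\|z^n-x_\A\|\le\frac{(\sqrt C+\eta g/\sqrt2)D+(1+\eta)\epsilon_n}{\sqrt\sigma-\eta g}
=s\,\frac D{\sqrt2}+(1-s)E,\qquad E=\frac{(1+\eta)\epsilon_n}{(1-2\eta)g}.
\]
By convexity of the square,
\begin{equation}\label{eq:ball}
\|z^n-x_\A\|^2\le\frac s2\|w^n-x_\A\|^2+(1-s)E^2 .
\end{equation}

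We now analyse Step 3. Put $u=x_\A-x^n$, $v=w^n-x^n$, $h=z^n-x^n$ and $t=\eta(1-s)$. Because $w^n=P_\A(x^n)$, we have $\|v\|\le\|u\|$. Expanding \eqref{eq:ball} gives
\begin{align*}
2\ip u{h-\tfrac s2v}&\ge(1-\tfrac s2)\|u\|^2-\tfrac s2\|v\|^2+\|h\|^2-(1-s)E^2\\
&\ge(1-s)\|u\|^2+\|h\|^2-(1-s)E^2 .
\end{align*}
Also $\|h-\frac s2v\|^2\le2\|h\|^2+\frac12\|u\|^2$. Since $t\le1/2$, it follows that
\begin{align*}
\|x_\A-x^{n+1}\|^2&=\|u-t(h-\tfrac s2v)\|^2\\
&\le\big(1-t(1-s)+t^2/2\big)\|u\|^2+(2t^2-t)\|h\|^2+t(1-s)E^2\\
&\le(1-\nu)\|x_\A-x^n\|^2+\frac{\nu E^2}{1-\eta/2}.
\end{align*}
For $\eta\le1/8$ we have $(1+5\eta)(1-2\eta)(1-\eta/2)=1+\frac52\eta-\frac{23}2\eta^2+5\eta^3\ge1+\eta$. Hence $E^2/(1-\eta/2)\le(1+5\eta)^2\epsilon_n^2/g^2$, and iteration proves \eqref{eq:main}. Finally, $1-s\ge3g/(4\sqrt\beta)$, so $\nu\ge\frac{15}{16}\cdot\frac9{16}\,\tau\ge\tau/2$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}

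\begin{proof}
Write $e_\A^n=e_\A+[\Phi(x_\A)-\Phi(w^n)-\Phi_{w^n}(x_\A-w^n)]$. By \eqref{eq:lin} the bracket has norm at most $\sqrt C\|x_\A-w^n\|$, so $\epsilon_n\le\|e_\A\|$. The weights in the sum in \eqref{eq:main} add up to at most one, and $(1-\nu)^n\le\exp(-n\tau/2)$. Take square roots and use the triangle inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We build a fixed union of lines that hides one further, random, line from the projection. We use two standard facts. The unit sphere of $\R^N$ has a $1/2$-net with at most $5^N$ points. If $h$ is uniform on that sphere, then for fixed $v$ and $0<\gamma<1$ \cite[Lemma 2.2]{Ball}
\begin{equation}\label{eq:cap}
\Pr\big(|\ip vh|>\gamma\|v\|\big)\le2\exp(-N\gamma^2/2).
\end{equation}

\begin{proof}
Let $\ell\ge10$ and put $\kappa=1/\ell$, $L=\ell^2$ and $R=1+\kappa$. Below, $o(1)$ denotes a quantity that tends to zero as $\ell\to\infty$, uniformly in $N$ and in all the vectors involved.

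\medskip\noindent\emph{The constants.} Note that $\sigma<\alpha$, and that case (a) means $\sigma<2C$. We choose $\lambda$ and $\rho$ as follows.
\begin{itemize}
\item In case (a) with $C=0$, let $\lambda=\rho=0$.
\item In case (a) with $C>0$, fix $\max\{\sigma,0\}<\lambda<\min\{\alpha,2C\}$ and let $\rho=R\sqrt\lambda$.
\item In case (b), fix $\lambda\in(\sigma,\alpha)$ and $\rho\in[0,\sqrt{2C})$, or $\rho=0$ if $C=0$, such that $0<\sqrt\lambda-\rho<\epsilon$. This is possible because $\epsilon>g\ge0$.
\end{itemize}
In each case, for large $\ell$,
\begin{equation}\label{eq:consts}
|R\sqrt\lambda-\rho|\le\epsilon,\qquad\text{and either}\quad\rho=0\quad\text{or}\quad\lim_{\ell\to\infty}\rho<\sqrt{2C}.
\end{equation}
Since $\lambda>\sigma$, we can also fix $\beta'\in(\alpha,\beta)$ with
\begin{equation}\label{eq:slack}
\beta'+(p-1)\lambda>p\alpha .
\end{equation}

\noindent\emph{The set.} Let $\mathcal N$ be a $1/2$-net of the unit sphere of $\R^N$ with at most $5^N$ points. Choose unit vectors $\psi_\xi\in\R^{8\ell^2N}$, $\xi\in\mathcal N$, whose pairwise inner products are at most $\kappa$ in absolute value. These exist, because by \eqref{eq:cap} independent uniform vectors fail with probability at most $25^N\exp(-4N)<1$. Let $v_0,\dots,v_\ell\in\R^\ell$ be the unit vertices of a regular simplex, so that $\sum_iv_i=0$ and $\ip{v_i}{v_j}=-\kappa$ for $i\ne j$. The unit vectors $v_i\otimes\psi_\xi$ then also have pairwise inner products at most $\kappa$ in absolute value.

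Write points of $\HH=\R\oplus\R^{8\ell^3N}\oplus\R^N$ as $u=(u_0,u_1,u_2)$. Let $h$ be uniform on the unit sphere of $\R^N$ and define
\[
a_{i,\xi}=(L,\ v_i\otimes\psi_\xi,\ \kappa\xi),\qquad x=(L,0,Rh),\qquad
\A_0=\bigcup_{i,\xi}\R\, a_{i,\xi},\qquad \A=\A_0\cup\R x .
\]
Then $\|a_{i,\xi}\|<\|x\|\le2\ell^2$. Call $u$ \emph{blind} if $|\ip{u_2}h|\le\kappa\|u_2\|/4$.

\medskip\noindent\emph{The observations.} Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ near $0$ and vanishes outside $(-1,1)$, and let $M=\max|\chi'|$. Define
\begin{gather*}
Ju=(\sqrt{\beta'}u_0,\ \sqrt{\beta'}u_1,\ \sqrt\lambda u_2),\qquad
\varphi(u)=\chi\big(\ell(u_0/L-1)\big)\,\chi\big(16\|u-(u_0/L)x\|^2\big),\\
\Phi(u)=Ju-\rho\,\varphi(u)\,(0,0,h),\qquad y=(\sqrt{\beta'}L,0,0).
\end{gather*}
As $\varphi(x)=1$, we have $\|y-\Phi(x)\|=|R\sqrt\lambda-\rho|\le\epsilon$. If $C=0$ then $\Phi=J$.

The function $\varphi$ vanishes outside the closed set
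\[
T=\{u:\ |u_0/L-1|\le\kappa,\ \|u-(u_0/L)x\|\le1/4\}.
\]
For $u\in T$ we have $(u_0/L)R\in[0.99,1.21]$, hence $\ip{u_2}h\ge0.74$ and $\|u_2\|\le1.46$. So $T$ contains no blind point. It contains no point of $\A_0$ either, since $\|u_1\|=|u_0|/L$ on $\A_0$, while $\|u_1\|\le1/4$ and $u_0/L\ge0.9$ on $T$. Thus $\Phi$ coincides with $J$ in a neighbourhood of every blind point and of every point of $\A_0$. Near $\R x$ the second factor of $\varphi$ equals $1$. Consequently
\begin{equation}\label{eq:grad}
\|\nabla\varphi(w)\|\le M\ell/L=M\kappa\qquad\text{for all }w\in\A .
\end{equation}

\noindent\emph{Verification of \eqref{eq:rip}.} A vector $u\in\D_p$ is a linear combination of at most $p$ distinct vectors among $x$ and the $a_{i,\xi}$. Let $c$ be the vector of coefficients of the $a_{i,\xi}$. Near orthogonality gives $\|u_1\|^2\ge(1-p\kappa)\|c\|^2$. If $x$ is not used, then $\|u_2\|\le\kappa\sqrt p\,\|c\|$. If $x$ is used, then $c$ has at most $p-1$ entries and the coefficient of $x$ is $u_0/L-\sum_jc_j$, so that
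\[
\|u_2\|\le(R+\kappa)\sqrt{p-1}\,\|c\|+R|u_0|/L .
\]
In both cases $\|u_2\|^2\le(p-1+o(1))(u_0^2+\|u_1\|^2)$, that is, $\|u_2\|^2\le(1-1/p+o(1))\|u\|^2$. Therefore
\[
\beta'\|u\|^2\ge\|Ju\|^2=\beta'\|u\|^2-(\beta'-\lambda)\|u_2\|^2\ge\Big(\frac{\beta'+(p-1)\lambda}p-o(1)\Big)\|u\|^2 .
\]
By \eqref{eq:grad}, the Jacobian at any $w\in\A$ differs from $J$ by $o(1)$ in operator norm. With $\beta'<\beta$ and \eqref{eq:slack}, this gives \eqref{eq:rip} for large $\ell$.

\medskip\noindent\emph{Verification of \eqref{eq:lin}.} We claim that
\[
|\varphi(u)-\varphi(u')|\le\big(1/\sqrt2+o(1)\big)\|u-u'\|,\qquad u,u'\in\A .
\]
If both points lie in $\A_0$, the left side is zero. If both lie in $\R x$, the claim follows from \eqref{eq:grad}. It remains to treat $u=tx$ and $u'=t'a_{i,\xi}$, where we may assume $|t-1|\le\kappa$. If $|t-t'|\ge\kappa$, then $\|u-u'\|\ge L\kappa=\ell$. Otherwise $|t'-1|\le2\kappa$ and
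\[
\|u-u'\|^2\ge t'^2+\|tRh-t'\kappa\xi\|^2\ge2-o(1).
\]
Since $0\le\varphi\le1$, the claim follows. By the claim and \eqref{eq:grad}, the linearisation error between $u,u'\in\A$ has norm at most $\rho(1/\sqrt2+o(1))\|u-u'\|$. By \eqref{eq:consts}, this gives \eqref{eq:lin} for large $\ell$. We now fix an $\ell$ for which all of the above holds.

\medskip\noindent\emph{Projections of blind points.} Let $u$ be blind with $u_0\ge0$. Choose $\xi\in\mathcal N$ with $\ip{u_2}\xi\ge\|u_2\|/2$. Because $\sum_iv_i=0$, there is an $i$ with $\ip{u_1}{v_i\otimes\psi_\xi}\ge0$. Then
\[
\ip u{a_{i,\xi}}\ge Lu_0+\kappa\|u_2\|/2\ge|\ip ux| .
\]
As $\|a_{i,\xi}\|<\|x\|$, the line $\R\, a_{i,\xi}$ is at least as close to $u$ as the line $\R x$. If $u_0<0$, the same argument applied to $-u$ gives the same conclusion. So we may fix a map $P_{\A_0}$ in advance and take $P_\A(u)=P_{\A_0}(u)$ at every blind point.

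\medskip\noindent\emph{The number of queries.} By conditioning on its random choices, we may assume that the algorithm is deterministic. Run it on the input $y$, answering each query $u$ with $P_{\A_0}(u)$, $Ju$ and $J$. This run does not depend on $h$. By \eqref{eq:cap}, its queries and its output $\hat x$ are all blind, except with probability at most $2(Q+1)\exp(-N\kappa^2/32)$. When they are all blind, the answers given are the true answers for $(\A,\Phi)$, so by induction the true run is identical. In that event
\[
\|\hat x-x\|^2\ge\|\hat x_2-Rh\|^2\ge\|\hat x_2\|^2-\tfrac12R\kappa\|\hat x_2\|+R^2\ge R^2(1-\kappa^2/16)\ge1 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:iht}}

\begin{proof}
The first step is the projection inequality used in \cite{B13,GD}. Write $J=\Phi_{x^n}$, $r=y-\Phi(x^n)$, $u=x_\A-x^n$, $d=x^{n+1}-x^n$ and $\tilde e=r-Ju$. Using $\beta\le1/\mu$, the definition of $P_\A$ and the lower RIP bound in turn,
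\begin{align*}
\|r-Jd\|^2&\le\|r\|^2-2\ip r{Jd}+\|d\|^2/\mu\\
&\le\|r\|^2-2\ip r{Ju}+\|u\|^2/\mu\le\|\tilde e\|^2+(1/\mu-\alpha)\|u\|^2 .
\end{align*}
Now $r-Jd=J(x_\A-x^{n+1})+\tilde e$, and $\|\tilde e\|\le\sqrt C\|u\|+\|e_\A\|$ by \eqref{eq:lin}. Hence
\[
\sqrt\alpha\,\|x_\A-x^{n+1}\|\le\|\tilde e\|+\sqrt{\|\tilde e\|^2+(1/\mu-\alpha)\|u\|^2}\le c\sqrt\alpha\,\|u\|+2\|e_\A\| .
\]
The step size condition implies $C<\alpha$ and $C+1/\mu-\alpha<(\sqrt\alpha-\sqrt C)^2$, so $c<1$. Iteration gives the first claim.

For the converse, rescale $\Phi$ so that $\alpha=1$. Let $k=\min\{\sqrt C,1/2\}$ and $k'=\sqrt{1-k^2}$, so that $1\le2-2k<\beta$. Choose $D<1$ so close to $1$ that
\[
(2-2k)/D\le\beta,\qquad k+k'-1\le k\sqrt D .
\]
Let $\A=\{0,w_1,w_2\}\subset\R^2$, where $\|w_i\|=1$ and $\|w_1-w_2\|^2=D$, and let $x=y=0$. With $b_1,b_2$ orthonormal and $\{i,j\}=\{1,2\}$, define
\[
\Phi(0)=0,\quad\Phi(w_i)=k'b_i,\quad\Phi_{w_i}w_i=k'b_i+kb_j,\quad\Phi_{w_i}w_j=b_j,\quad\Phi_0=\Phi_{w_1}.
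\]
These values and Jacobians can be interpolated by a smooth map. Each $\Phi_w$ multiplies the squared lengths of $w_1$, $w_2$ and $w_1-w_2$ by $1$, $1$ and $(2-2k)/D$, so \eqref{eq:rip} holds. The linearisation errors between $0$ and $w_i$ have norm $k$ or $1-k'\le k$, and those between $w_1$ and $w_2$ have norm $k+k'-1$. So \eqref{eq:lin} holds.

From $w_i$, the algorithm projects the point $u=w_i-\mu\Phi_{w_i}^*\Phi(w_i)$. For every $\mu$,
\[
\|u-w_j\|^2-\|u\|^2=D-1+2\mu\ip{\Phi(w_i)}{\Phi_{w_i}w_j}=D-1<0 .
\]
Thus the iteration started at $w_1$ never leaves $\{w_1,w_2\}$.
\end{proof}

\section{The Averaged Projection Algorithm for Non-Linear Optimisation}

We turn to the second problem of \cite{B13}, in which a Fr\'echet differentiable function $f:\HH\to[0,\infty)$ is to be minimised over $\A$. We assume the restricted strong convexity and smoothness bounds
\begin{equation}\label{eq:rsc}
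\alpha\|u\|^2\le f(z+u)-f(z)-\ip{\nabla f(z)}u\le\beta\|u\|^2,\qquad z\in\HH,\ u\in\D_p .
\end{equation}
For a union of subspaces and $p=3$, this is the hypothesis used in \cite{B13}, where $\beta/\alpha$ must be below $4/3$. A single loop now suffices. With $\sigma>0$ as in \eqref{eq:g} and any $x^0\in\A$, let
\begin{equation}\label{eq:opt}
x^{k+1}=(1-\tau)x^k+\tau P_\A\Big(x^k-\frac\mu2\nabla f(x^k)\Big),\qquad\tau=\frac\sigma{4\beta},\qquad\frac1\mu=\alpha-\frac\sigma4 .
\end{equation}

\subsection{The Performance Bound}

\begin{thm}\label{thm:opt}
Assume \eqref{eq:rsc} with $\beta<p\alpha$. Let $n\ge16\alpha\beta/\sigma^2$ and $\bar x=n^{-1}\sum_{k=n}^{2n-1}x^k$. Then for every $x_\A\in\A$, and in particular for a minimiser of $f$ on $\A$,
\[
\|\bar x-x_\A\|^2\le\frac8\sigma f(x_\A)+\Big(1-\frac{\sigma^2}{16\alpha\beta}\Big)^n\frac{f(x^0)}\alpha .
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:opt}}

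We first extend Lemma \ref{lem:sample} to functions that are not quadratic.

\begin{lem}\label{lem:f}
Assume \eqref{eq:rsc}. Let $X$, $m$ and $V$ be as in Lemma \ref{lem:sample}, let $a\in\A$ and put $d=a-m$. For all real $t$,
\[
t^2(\alpha\|d\|^2-\theta V)\le f(m+td)-f(m)-t\ip{\nabla f(m)}d\le t^2(\beta\|d\|^2+\theta V).
\]
\end{lem}

\begin{proof}
Restrict $f$ to the finite dimensional space $W$ spanned by $a$ and the values of $X$, and replace $\A$ by $\A\cap W$. By \eqref{eq:rsc}, the functions $f-\alpha\|\cdot\|^2$ and $\beta\|\cdot\|^2-f$ are convex on every line whose direction is in $\D_p$. This remains true if $f$ is replaced by its convolution $\tilde f$ with a smooth, compactly supported probability density on $W$. At each point of $W$, the quadratic form $\frac12\nabla^2\tilde f$ therefore satisfies the hypothesis of Lemma \ref{lem:sample}. Since $S_\pm\le\theta V$, the functions
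\[
t\mapsto\tilde f(m+td)-t^2(\alpha\|d\|^2-\theta V),\qquad t\mapsto t^2(\beta\|d\|^2+\theta V)-\tilde f(m+td)
\]
are convex. Shrinking the support of the density to the origin shows that the same holds with $f$ in place of $\tilde f$. The two claimed bounds are the tangent inequalities at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $a^k$ be the projection in \eqref{eq:opt}, and let $V_k$ be the variance \eqref{eq:var} for the sequence $m^k=x^k$. Put $\gamma=\alpha-\sigma/2=\theta+\sigma/2$, so that $1/\mu=\gamma+\tau\beta$, and define $F_k=f(x^k)+\gamma V_k\ge0$. Write $d=a^k-x^k$ and $u=x_\A-x^k$. The upper bound in Lemma \ref{lem:f} gives
\[
F_{k+1}\le F_k-\tau(\gamma-\tau\theta)V_k+\tau\Big(\ip{\nabla f(x^k)}d+\frac1\mu\|d\|^2\Big).
\]
By the definition of $P_\A$, the last bracket does not decrease when $d$ is replaced by $u$. By the lower bound in Lemma \ref{lem:f}, it is then at most $f(x_\A)-f(x^k)-\frac\sigma4\|u\|^2+\theta V_k$.

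Let $\omega=\sigma/(4\alpha)$. We have $\gamma-\theta-\tau\theta\ge\sigma/4$ and $f(x^k)+\frac\sigma4V_k\ge\omega F_k$. Therefore
\begin{equation}\label{eq:rec}
F_{k+1}+\frac{\tau\sigma}4\|x^k-x_\A\|^2\le(1-\tau\omega)F_k+\tau f(x_\A).
\end{equation}
In particular $F_n\le(1-\tau\omega)^nf(x^0)+f(x_\A)/\omega$. Summing \eqref{eq:rec} over $n\le k<2n$, and using convexity and $n\ge1/(\tau\omega)$, we get
\[
\frac\sigma4\|\bar x-x_\A\|^2\le f(x_\A)+\frac{F_n}{\tau n}\le2f(x_\A)+\omega(1-\tau\omega)^nf(x^0).
\]
Multiplying by $4/\sigma$ completes the proof.
\end{proof}

\subsection{How Far Does this Theory Extend?}

The factor $p$ in Theorem \ref{thm:opt} cannot be increased. If $\beta>p\alpha$, take the instance of Theorem \ref{thm:lower}(a) with $C=0$ and let $f(u)=\|y-\Phi u\|^2$. This function satisfies \eqref{eq:rsc} and vanishes at $x$, and $f(0)$ does not depend on the dimension. Yet coming within distance $1$ of $x$ takes exponentially many queries. In particular, under the hypothesis of \cite{B13} the limiting condition number is $3$. This is the value reached for structured sparsity in \cite{BBR}, where the error is measured by a restricted gradient rather than by $f(x_\A)$.

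The lower bounds are computational. When $C<\alpha$, conditions \eqref{eq:rip} and \eqref{eq:lin} give $\|\Phi(x_1)-\Phi(x_2)\|\ge(\sqrt\alpha-\sqrt C)\|x_1-x_2\|$ on $\A$, so exhaustive search is stable on both sides of the threshold. They are also worst case statements over $\A$, and an explicitly known model can be easier. For example, with sparse vectors and linear observations, $\ell_1$ minimisation succeeds when $\delta_p<\sqrt{(p-1)/p}$ \cite{CZ}, whereas the threshold for general unions of subspaces is $\delta_p<(p-1)/(p+1)$.

\section{Conclusions}

For a general constraint set accessed through projections, and for $\alpha<\beta$, stable recovery from non-linear observations with a subexponential number of queries is possible precisely when $\beta+2(p-1)C<p\alpha$. In that region a dimension independent number of queries suffices, and the infimum of the achievable noise amplification factors is
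\[
\Big(\sqrt{\tfrac{p\alpha-\beta}{p-1}}-\sqrt{2C}\Big)^{-1}.
\]
With the usual RIP ($p=2$), IHT attains the threshold for linear observations but falls short of it for non-linear ones.

We have not optimised the dependence of the number of projections on $g$ and $\eta$, and our algorithm needs valid values of $\alpha$, $\beta$ and $C$ in advance. Whether noiseless recovery is possible exactly on the threshold is also left open.

\end{document}
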